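\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bu}{\bar u}
\newcommand{\bw}{\bar w}
\newcommand{\bz}{\bar z}
\newcommand{\tu}{\tilde u}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The five-body trefoil choreography as a saddle of the action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that five equal masses can follow one another along a trefoil knot under Newtonian gravitation, and that this motion is a limit of infinitely many torus knot choreographies. The known proof validates an approximate inverse of a $497\times497$ matrix in interval arithmetic. Here the two tests that identify a saddle of index one take the place of that matrix. They follow from the homogeneity of the potential and a few scalar inequalities. No program is needed, and the remaining arithmetic is recorded in two tables that can be checked with a calculator. We also prove the knot types. Our numerical enclosure of the orbit is coarser than the known one.
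\end{abstract}

\section{Introduction}\label{sec:intro}

A periodic motion of $n$ equal masses is a \emph{choreography} when a single closed curve carries all the bodies. After the rotating regular polygon, the first example was the figure eight, found numerically by Moore \cite{Mo} and obtained by Chenciner and Montgomery \cite{CM} as a minimizer of the action. Orbits that are hard to reach by minimization have been treated by computer-assisted proofs, as in \cite{KZ,ABT}.

A \emph{$(p,q)$-torus knot} is a simple closed curve on an unknotted torus in $\R^3$ that makes $p$ turns along the meridian and $q$ along the longitude. We do not distinguish a knot from its mirror image. The $(3,2)$-torus knot is the trefoil. Calleja, Doedel and Garc\'ia-Azpeitia \cite{CDG} observed torus knot choreographies numerically, on secondary branches of the vertical families studied in \cite{CF,GI}. Calleja, Garc\'ia-Azpeitia, Lessard and Mireles James \cite{CGLM} then established their existence by computer. The theorem of \cite[Section~5]{CGLM} provides an analytic five-body choreography with resonance $3:1$ and threefold symmetry, close to an explicit trigonometric polynomial, together with countably many choreographies of nearby frequencies. The path is recognized as a trefoil from a plot. We know of no other proof of this theorem.

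\medskip
\noindent\textbf{Contribution:} \emph{We prove, without a computer program, the existence of the five-body trefoil choreography with the frequency, symmetries and Fourier decay stated in \cite{CGLM}, and of countably many choreographies near it. We also determine the knot types of all these orbits} (Theorem~\ref{thm:main}).
\medskip

Our result falls short of \cite{CGLM} in two respects. First, the theorem there encloses the solution within $4.7\times10^{-10}$ of a table of sixteen-digit coefficients. We round that table to six decimals and obtain the radius $1.3\times10^{-3}$. A finer enclosure requires only a more accurate evaluation of a residual, by inequality \eqref{eq:apost} below, but we have not carried this out and do not reprove the figure $4.7\times10^{-10}$. Second, we do not treat the examples with $4$, $7$ and $9$ bodies that are reported in \cite{CGLM} after the theorem.

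The idea of the proof is as follows. Freeze the mutual distances along a solution $u=(w,z)$, where $w$ is the horizontal part and $z$ the vertical part. Newton's equations become a linear equation $u=Tu$, and the Hessian of the action takes the form
\[
I-T+P,\qquad 0\le P\le 3T,\qquad Pu=3Tu .
\]
The operator $T$ does not mix horizontal and vertical motions, so $w$ and $z$ are two separate eigenvectors with eigenvalue $1$. Rough estimates show that $T$ has only one further eigenvalue above $0.55$. Thus $I-T$ is nonnegative on a hyperplane, and its null space there is the plane spanned by $w$ and $z$. The form $P$ is positive on that plane. One test vector shows that the remaining direction is negative. Hence the Hessian is invertible, with an explicit bound, and the same argument applies to an approximate solution.

\begin{remark}[Comparison with the computer-assisted proof]
The argument of \cite{CGLM} works with ten unknown functions and seven unfolding parameters. It inverts a Galerkin matrix of order $497$ and bounds the truncation errors block by block. We keep the general plan of correcting an approximate solution, but we need no phase conditions, unfolding parameters, Galerkin projection or matrix inverse. What remains is the multiplication of a few explicit trigonometric polynomials, which takes on the order of two thousand products of decimals.
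\end{remark}

\begin{remark}[Sources of the ideas]
The reduced equation and the approximate orbit are taken from \cite{CGLM}, and the resonance condition from \cite{CDG,CF}. The differential identity in Section~\ref{sec:residual} is a variant of the one behind the polynomial embedding of \cite{CGLM}. A reversing symmetry is used to isolate choreographies in \cite{KZ,CGHLM}. The operator $T$ is a loop space version of the Wintner--Conley matrix \cite{AC}, and the splitting of the Hessian is familiar for central configurations \cite{Moe}. Section~\ref{sec:validation} combines the min-max principle with path lifting in the manner of Hadamard \cite{Ha}. The test for embeddedness in Section~\ref{sec:results} imitates the classical coefficient test for univalence of a power series.
\end{remark}

\begin{remark}[Mountain pass solutions]
Saddles of the choreographic action in a rotating frame were computed in \cite{BT} and validated for three bodies in \cite{ABT}. Recently Sakaguchi \cite{Sa} and Meng \cite{Me} obtained collision-free relative choreographies as mountain passes, for five bodies among other cases. Their existence theorems do not give the knot type, and we do not use them. Our orbit has index one in its symmetry class, but we do not claim that it is one of their solutions.
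\end{remark}

Section~\ref{sec:formulation} sets up the action, and Section~\ref{sec:validation} gives an existence criterion for saddles. Its hypotheses are checked in Section~\ref{sec:estimates}. The main theorem is stated and proved in Section~\ref{sec:results}. The tables are in the Appendix.

\section{Formulation of the problem}\label{sec:formulation}

Identify $\R^3$ with $\C\times\R$, and put
\[
\zeta=\frac{2\pi}5,\qquad s_1=\frac14\sum_{j=1}^4\frac1{\sin(j\pi/5)}=1.37638192\ldots
\]
For a $2\pi$-periodic function $u=(w,z)$ define
\[
Su(t)=\big(e^{i\zeta}w(t+3\zeta),\,z(t+3\zeta)\big),
\]
so that $S^5=I$. In a frame rotating about the vertical axis with angular velocity $\sqrt{s_1}$, we place the $j$-th unit mass at $S^ju(t)$, where $t$ is $\omega$ times the physical time. This is the symmetry $n=5$, $k=3$ of \cite{CGLM}. Newton's equations reduce to
\begin{equation}\label{eq:G}
\cG(u,\omega):=\Big(\big(\omega\partial_t+i\sqrt{s_1}\big)^2w,\ \omega^2z''\Big)+\sum_{j=1}^4\frac{u-S^ju}{|u-S^ju|^3}=0 .
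\end{equation}

\subsection{Choreographies and torus knots}

\begin{proposition}\label{prop:knot}
Let $u=(w,z)$ solve \eqref{eq:G} with $\omega=\sqrt{s_1}\,p/q$, where $p>q>0$ are coprime and $5$ divides $3q-p$. In the inertial frame the motion is a choreography along the $2\pi p$-periodic curve
\[
Q(t)=\big(e^{iqt/p}w(t),z(t)\big),
\]
whose image is invariant under rotation by $2\pi/p$. The curve is a $(p,p-q)$-torus knot provided that
\begin{itemize}
\item[(K)] $w$ never vanishes and has winding number $-1$, and $t\mapsto(|w(t)|^2,z(t))$ is a smooth embedding of $\R/2\pi\Z$ in the plane.
\end{itemize}
\end{proposition}

\begin{proof}
Choose an integer $N$ with $qN+(3q-p)/5\equiv0 \pmod p$, and set $\tau=3\zeta+2\pi N$. Then $e^{iq\tau/p}=e^{i\zeta}$ and $5\tau\in2\pi p\Z$, and the $j$-th body is at $Q(t+j\tau)$. The shift $t\mapsto t+2\pi$ rotates $Q$ by $2\pi q/p$, which gives the symmetry.

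Under (K), the curve $(|w|,z)$ is a smooth Jordan curve in an open half-plane, and so it is isotopic there to a round circle. Therefore $(\theta,t)\mapsto(|w(t)|e^{i\theta},z(t))$ parametrizes an unknotted torus. On this torus $Q$ is the curve $\theta=qt/p+\arg w(t)$, $0\le t\le2\pi p$. It is simple because $p$ and $q$ are coprime. It makes $p$ turns in $t$ and $q-p$ turns in $\theta$.
\end{proof}

\subsection{Reversibility and the action in Fourier space}

Let $X$ be the space of $2\pi$-periodic $H^1$ functions
\[
u=(w,z)=\Big(\sum_{\ell\in\Z}w_\ell e^{i\ell t},\ \sum_{\ell\ge1}z_\ell\sin\ell t\Big),\qquad w_\ell,z_\ell\in\R,
\]
with the Hilbert norm
\[
\|u\|^2=s_1\sum_{\ell\in\Z}(3\ell+1)^2w_\ell^2+\frac{s_1}2\sum_{\ell\ge1}(3\ell)^2z_\ell^2 .
\]
We regard the horizontal part $w$ and the vertical part $z$ as orthogonal elements of $X$. Put $\sigma_j(m)=2\sin(jm\zeta)$ and
\[
D_ju=\Big(\sum_{\ell\in\Z}\sigma_j(3\ell+1)w_\ell e^{i\ell t},\ \sum_{\ell\ge1}\sigma_j(3\ell)z_\ell\cos\ell t\Big),\qquad j=1,2 .
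\]
With $a=2\sin72^\circ=1.902113033\ldots$ and $b=2\sin36^\circ=1.175570505\ldots$, the pair $(\sigma_1(m),\sigma_2(m))$ equals
\[
(0,0),\ (a,b),\ (b,-a),\ (-b,a),\ (-a,-b)\qquad\text{for } m\equiv0,1,2,3,4\pmod5 .
\]
We have $|D_ju|=|S^ju-S^{-j}u|$, so every mutual distance is a time translate of $|D_1u|$ or $|D_2u|$. Writing $\av{\cdot}$ for the mean over a period, the action per body is
\[
\cA_\omega(u)=\tfrac12\big\langle|\omega w'+i\sqrt{s_1}\,w|^2+\omega^2z'^2\big\rangle+\sum_{j=1}^2\big\langle|D_ju|^{-1}\big\rangle .
\]
It is smooth on the open set of collision-free loops, and $d\cA_\omega(u)h=-\av{\cG(u,\omega)\cdot h}$.

The space $X$ is the fixed space of the reversal $(w,z)(t)\mapsto(w(-t)^*,-z(-t))$, where $*$ is complex conjugation. This reversal conjugates $S$ to $S^{-1}$, so it commutes with $\cG$. Hence collision-free critical points in $X$ are weak, and therefore smooth, solutions of \eqref{eq:G}. At the frequency $\omega_0=3\sqrt{s_1}$ the action is simply
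\[
\cA(u):=\cA_{\omega_0}(u)=\tfrac12\|u\|^2+\av{|D_1u|^{-1}}+\av{|D_2u|^{-1}} .
\]

The identity $\sum_{m\ge1}m^{-2}\sin^2mx=x(\pi-x)/2$, valid on $[0,\pi]$, gives for $j=1,2$ respectively
\begin{equation}\label{eq:sums}
\sum_{\ell\in\Z}\frac{\sigma_j(3\ell+1)^2}{(3\ell+1)^2}=\frac{4\pi^2}9,\ \frac{4\pi^2}{15};
\qquad
\sum_{\ell\ge1}\frac{\sigma_j(3\ell)^2}{(3\ell)^2}=\frac{8\pi^2}{225},\ \frac{12\pi^2}{225}.
\end{equation}
Also $\sum_{\ell\in\Z}(3\ell+1)^{-2}=4\pi^2/27$. By Cauchy--Schwarz, every $u\in X$ satisfies
\begin{equation}\label{eq:sup}
|D_ju(t)|\le1.79\,\|u\|,\qquad |u(t)|\le1.031\,\|u\|,\qquad \sum_\ell|w_\ell|\le1.031\,\|u\| .
\end{equation}

\section{A-posteriori validation for a saddle}\label{sec:validation}

For a bounded self-adjoint operator $L$ on $X$ we write $L(h,k)$ for the inner product of $Lh$ and $k$, and $L[h]=L(h,h)$. Let $H(u)$ denote the Hessian of $\cA$ at $u$.

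\begin{theorem}\label{thm:saddle}
Let $\cA$ be smooth near the closed ball $B\subset X$ of center $\bu$ and radius $r_0$. Suppose that there are $\mu>0$, a closed linear hyperplane $X_+$ and a vector $e\ne0$ such that
\begin{equation}\label{eq:saddle}
H(u)[h]\ge\mu\|h\|^2\quad(h\in X_+),\qquad H(u)[e]\le-\mu\|e\|^2
\end{equation}
for all $u\in B$. If $\|\nabla\cA(\bu)\|<\mu r_0$, then $\cA$ has exactly one critical point $\tu$ in $B$. Its Hessian is invertible and has index one, and
\[
\|u-\tu\|\le\mu^{-1}\|\nabla\cA(u)\|\qquad\text{for all }u\in B .
\]
\end{theorem}

\begin{proof}
Let $L$ be any bounded self-adjoint operator satisfying the two inequalities \eqref{eq:saddle}. Its spectral subspace for $(-\infty,\mu)$ meets $X_+$ only at $0$, so it has dimension at most one. By the second inequality it is a line, and its eigenvalue is at most $-\mu$. Thus $L$ is invertible and $\|L^{-1}\|\le\mu^{-1}$.

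The solution of $\dot u(s)=-H(u(s))^{-1}\nabla\cA(\bu)$ with $u(0)=\bu$ has speed at most $\mu^{-1}\|\nabla\cA(\bu)\|<r_0$. It therefore exists and stays in $B$ for $0\le s\le1$. Along it $\nabla\cA(u(s))=(1-s)\nabla\cA(\bu)$, so $\tu=u(1)$ is critical. For $u\in B$ we have $\nabla\cA(u)=L(u-\tu)$, where $L$ is the average of $H$ over the segment from $\tu$ to $u$. This average satisfies \eqref{eq:saddle}, which gives the estimate and uniqueness.
\end{proof}

\section{The estimates for the action}\label{sec:estimates}

Let $\bu=(\bw,\bz)\in X$ be the trigonometric polynomial whose $24$ nonzero coefficients are listed in Table~\ref{tab:orbit}. It comes from \cite[Table~1]{CGLM}, by shifting time by $0.0031405$ and rounding to six decimals. We use nothing about it except these coefficients, which are exact by definition. They give
\[
\|\bu\|^2=2.2891\ldots,\qquad \|\bz\|^2=0.3323\ldots
\]
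Set $r_j=|D_j\bu|$ and $\rho_j=r_j^{-3}$; we check below that $r_j>0$. Define compact self-adjoint operators $T$ and $P$ on $X$ by
\[
T[h]=\sum_{j=1}^2\av{\rho_j|D_jh|^2},\qquad
P[h]=3\sum_{j=1}^2\av{r_j^{-5}(D_j\bu\cdot D_jh)^2}.
\]
Differentiation and Cauchy--Schwarz give
\begin{equation}\label{eq:structure}
\nabla\cA(\bu)=\bu-T\bu,\qquad H(\bu)=I-T+P,\qquad 0\le P\le3T,\qquad P\bu=3T\bu .
\end{equation}
Moreover, $T$ preserves the horizontal and the vertical subspace.

\subsection{The residual bound}\label{sec:residual}

This is the only step that needs many digits. Table~\ref{tab:weights} defines two even trigonometric polynomials $\phi_j=\sum_{|\ell|\le16}\phi_{j,\ell}e^{i\ell t}$, which will stand in for $\rho_j$.

\begin{lemma}\label{lem:weights}
For $j=1,2$ and all $t$ we have $|\phi_j/\rho_j-1|\le1.3\times10^{-5}$.
\end{lemma}

\begin{proof}
Both $R_j=r_j^2$ and $E_j=2R_j\phi_j'+3R_j'\phi_j$ are trigonometric polynomials. Their coefficients are in Table~\ref{tab:weights}; those of $E_j$ are
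\[
E_{j,\ell}=i\sum_n(2\ell+n)R_{j,n}\phi_{j,\ell-n}.
\]
The constant term of $R_j$ exceeds the sum of the moduli of the others, so $R_j>0$. We have $\av{R_j}<1.37$, and Parseval's identity gives $\av{E_j^2}^{1/2}<6\times10^{-6}$. The values
\[
R_1(0)=0.16823636\ldots,\quad \phi_1(0)=14.4917285,\quad R_2(0)=2.1079029\ldots,\quad \phi_2(0)=0.3267566
\]
show that $|r_j^3\phi_j-1|<10^{-6}$ at $t=0$. Now $(r_j^3\phi_j)'=\frac12r_jE_j$. Hence the variation of the even function $r_j^3\phi_j$ on $[0,\pi]$ is at most $\frac\pi2\av{R_j}^{1/2}\av{E_j^2}^{1/2}<1.2\times10^{-5}$.
\end{proof}

From the lemma and the coefficients of $\phi_j$ we read off
\begin{equation}\label{eq:rho}
\begin{gathered}
\rho_1\le14.5,\qquad \rho_2\le1.38,\qquad r_1,r_2\ge0.41,\\
\av{\rho_1}\le3.962,\qquad\av{\rho_2}\le0.755,\qquad \av{\rho_1^2}^{1/2}\le5.87,\qquad\av{\rho_2^2}^{1/2}\le0.83 .
\end{gathered}
\end{equation}
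Let $T_\phi$ be defined like $T$, with $\phi_j$ in place of $\rho_j$.

\begin{lemma}\label{lem:residual}
$\|\bu-T\bu\|\le1.4\times10^{-4}$.
\end{lemma}

\begin{proof}
We have $\phi_jD_j\bu=\big(\sum_\ell f_{j,\ell}e^{i\ell t},\ \frac12g_{j,0}+\sum_{\ell\ge1}g_{j,\ell}\cos\ell t\big)$, where
\[
f_{j,\ell}=\sum_n\phi_{j,\ell-n}\,\sigma_j(3n+1)\bw_n,\qquad
g_{j,\ell}=\sum_{n\ge1}(\phi_{j,\ell-n}+\phi_{j,\ell+n})\,\sigma_j(3n)\bz_n .
\]
Table~\ref{tab:orbit} lists these numbers together with the defects
\begin{equation}\label{eq:defects}
\eps_\ell=s_1(3\ell+1)^2\bw_\ell-\sum_j\sigma_j(3\ell+1)f_{j,\ell},\qquad
\eps'_\ell=s_1(3\ell)^2\bz_\ell-\sum_j\sigma_j(3\ell)g_{j,\ell}.
\end{equation}
It gives
\[
\|\bu-T_\phi\bu\|^2=\frac1{s_1}\Big(\sum_{\ell\in\Z}\frac{\eps_\ell^2}{(3\ell+1)^2}+\frac12\sum_{\ell\ge1}\frac{\eps_\ell'^2}{(3\ell)^2}\Big)\le\frac{4.2\times10^{-9}}{s_1}<(6\times10^{-5})^2 .
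\]
By Jensen's inequality $\av{\rho_jr_j}\le\av{\rho_j}^{2/3}$. So Lemma~\ref{lem:weights} and \eqref{eq:sup} yield
\[
\|(T-T_\phi)\bu\|\le1.3\times10^{-5}\cdot1.79\,\big(3.962^{2/3}+0.755^{2/3}\big)<8\times10^{-5}.\qedhere
\]
\end{proof}

Let $N$ be the plane spanned by $\bw$ and $\bz$. Since $T$ preserves the horizontal and vertical subspaces, and $\|\bw\|\ge\|\bz\|\ge0.57$, Lemma~\ref{lem:residual} implies
\begin{equation}\label{eq:N}
\|Th-h\|\le2.5\times10^{-4}\,\|h\|\qquad(h\in N).
\end{equation}

\subsection{The spectrum of $T$}

\begin{lemma}\label{lem:spectrum}
Counted with multiplicity, at most three eigenvalues of $T$ exceed $0.547$.
\end{lemma}

\begin{proof}
By \eqref{eq:sums} and Table~\ref{tab:weights}, the trace of $T_\phi$ on the vertical subspace is
\[
\frac1{s_1}\sum_j\sum_{\ell\ge1}\frac{\sigma_j(3\ell)^2}{(3\ell)^2}\,(\phi_{j,0}+\phi_{j,2\ell})\le\frac{1.788+0.247}{s_1}<1.479 .
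\]
So the vertical trace of $T$ is below $1.48$. By \eqref{eq:N} one vertical eigenvalue exceeds $0.999$. Since $T\ge0$, all the others are below $0.49$.

It remains to show that $T[h]\le0.547\|h\|^2$ on a horizontal subspace of codimension two. We take the functions $h=\alpha\xi+k$, where $\alpha\in\R$, $\xi=0.6+e^{it}$, and $k$ contains only modes with $|\ell|\ge2$. Here $\|\xi\|^2=16.36\,s_1$ and $D_j\xi=\sigma_j(1)(0.6-e^{it})$. First,
\[
T_\phi[\xi]=\sum_j\sigma_j(1)^2(1.36\,\phi_{j,0}-1.2\,\phi_{j,1})=10.14\ldots\le0.46\,\|\xi\|^2 .
\]
Second, put $\lambda_\ell=T_\phi(\xi,e^{i\ell t})=\sum_j\sigma_j(1)\sigma_j(3\ell+1)(0.6\,\phi_{j,\ell}-\phi_{j,\ell-1})$. For $\ell=2,4,5$ the quotients $|\lambda_\ell/(3\ell+1)|$ are below $0.604$, $0.083$, $0.054$. The squares of the other quotients with $|\ell|\ge2$ add up to less than $0.002$. Thus
\[
|T_\phi(\xi,k)|\le(0.38/s_1)^{1/2}\|k\|\le0.12\,\|\xi\|\,\|k\| .
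\]
Third, since $\phi_1\le14.5$ and $\phi_2\le1.38$,
\[
T_\phi[k]\le\max_{|m|\ge5}\frac{14.5\,\sigma_1(m)^2+1.38\,\sigma_2(m)^2}{s_1m^2}\,\|k\|^2\le0.38\,\|k\|^2,
\]
the maximum being attained at $|m|=7$. The largest eigenvalue of $\left(\begin{smallmatrix}0.46&0.12\\0.12&0.38\end{smallmatrix}\right)$ is below $0.5465$, and Lemma~\ref{lem:weights} finishes the proof.
\end{proof}

\subsection{The positive hyperplane}

\begin{lemma}\label{lem:positive}
There is a closed hyperplane $X_+$ on which $H(\bu)[h]\ge0.15\|h\|^2$ and $T[h]\le1.001\|h\|^2$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $N$, and let $T_0=\Pi+(I-\Pi)T(I-\Pi)$. Then
\[
T-T_0=(T-I)\Pi+\Pi(T-I)(I-\Pi),
\]
so $\|T-T_0\|\le5\times10^{-4}$ by \eqref{eq:N}. By Lemma~\ref{lem:spectrum}, $T_0$ has at most three eigenvalues above $0.55$, and $N$ accounts for two of them. Hence $N^\perp$ contains a closed hyperplane $M$ on which $T[k]=T_0[k]\le0.55\|k\|^2$. Put $X_+=N\oplus M$. The bound on $T$ follows, because $T_0[h]\le\|h\|^2$ on $X_+$.

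Next we estimate $P$ on the vector of $N$ orthogonal to $\bu$,
\[
y=\bz-c\bu,\qquad c=\|\bz\|^2/\|\bu\|^2=0.1451\ldots,\qquad\|y\|^2=(1-c)\|\bz\|^2\le0.285 .
\]
Let $v$ be the vertical component of $D_1\bu$. The coefficient of $e^{\pm i\ell t}$ in $\phi_1v^2$ is
\[
\frac14\sum_{n\ge1}\sigma_1(3n)\bz_n\,(g_{1,|\ell-n|}+g_{1,\ell+n}).
\]
For $\ell=0,\dots,6$ it exceeds $0.272$, $0.241$, $0.209$, $0.160$, $0.106$, $0.061$, $0.032$. Parseval's identity and Lemma~\ref{lem:weights} give $\av{(\rho_1v^2)^2}\ge0.36$, whence
\[
P[\bz]\ge3\av{r_1(\rho_1v^2)^2}\ge3\cdot0.41\cdot0.36=0.4428 .
\]
By \eqref{eq:structure} and Lemma~\ref{lem:residual},
\[
P[y]=P[\bz]-3c\,T(\bu,2\bz-c\bu)\ge0.4428-3c\,(\|\bz\|^2+0.0002)\ge1.04\,\|y\|^2 .
\]

Let $\hat u$ and $\hat y$ be the unit vectors along $\bu$ and $y$. Write $h\in X_+$ as $h=\alpha\hat u+\beta\hat y+k$ with $k\in M$. Then
\[
\|h\|^2-T[h]\ge0.45\|k\|^2-0.0005\|h\|^2 .
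\]
Since $\|P\hat u-3\hat u\|\le3\times10^{-4}$,
\[
P[h]\ge3\alpha^2+P[\beta\hat y+k]-0.0006\|h\|^2 .
\]
Any nonnegative form satisfies $P[h_1+h_2]\ge\theta P[h_1]-\frac\theta{1-\theta}P[h_2]$ for $0<\theta<1$. We take $\theta=0.15$ and use $P[k]\le3T[k]\le1.65\|k\|^2$ to get
\[
P[\beta\hat y+k]\ge0.156\,\beta^2-0.292\|k\|^2 .
\]
Together these give
\[
H(\bu)[h]\ge3\alpha^2+0.156\,\beta^2+0.158\|k\|^2-0.0011\|h\|^2\ge0.15\|h\|^2.\qedhere
\]
\end{proof}

\subsection{The negative direction}

\begin{lemma}\label{lem:negative}
The constant loop $e=(1,0)$ satisfies $T[e]\le15.38$ and $H(\bu)[e]\le-2.3$.
\end{lemma}

\begin{proof}
We have $\|e\|^2=s_1$ and $T[e]=a^2\av{\rho_1}+b^2\av{\rho_2}\in[15.37,15.38]$. Let $x$ be the real part of the horizontal component of $D_1\bu$. Then $\phi_1x=\sum_\ell f_{1,\ell}\cos\ell t$. Table~\ref{tab:orbit} and Parseval's identity give $\av{(\phi_1x)^2}=1.043\ldots$ and $\av{\phi_1x^2}=0.415\ldots$ By H\"older's inequality,
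\[
\av{x^2r_1^{-5}}\le\av{\rho_1^2x^2}^{2/3}\av{\rho_1x^2}^{1/3}\le0.78 .
\]
Thus $P[e]\le3a^2\cdot0.78+3b^2\av{\rho_2}\le11.6$, and $H(\bu)[e]\le1.38-15.37+11.6<-2.3$.
\end{proof}

\subsection{The Hessian on a ball}

Let $B$ be the closed ball in $X$ of center $\bu$ and radius $r_0=1.3\times10^{-3}$.

\begin{lemma}\label{lem:ball}
The loops in $B$ are collision-free, and \eqref{eq:saddle} holds on $B$ with $\mu=1/9$.
\end{lemma}

\begin{proof}
For $u\in B$, \eqref{eq:sup} and \eqref{eq:rho} give $|D_j(u-\bu)|\le0.0057\,r_j$, so there are no collisions. Let $\delta\in\R^3$ be a unit vector. The gradient of $d\mapsto\partial_\delta^2|d|^{-1}$ is
\[
|d|^{-4}\big((3-15\gamma^2)\,d/|d|+6\gamma\delta\big),\qquad\gamma=\delta\cdot d/|d| .
\]
Its length is $|d|^{-4}(9-18\gamma^2+45\gamma^4)^{1/2}\le6|d|^{-4}$. The mean value theorem now gives
\[
\big|H(u)[h]-H(\bu)[h]\big|\le\frac{6\cdot0.0057}{0.9943^4}\,T[h]\le0.035\,T[h]\qquad(h\in X).
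\]
By Lemmas~\ref{lem:positive} and~\ref{lem:negative}, $H(u)[h]\ge0.114\|h\|^2$ on $X_+$, and $H(u)[e]\le-1.7\le-\|e\|^2$.
\end{proof}

\section{Results}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $\omega_0=3\sqrt{s_1}$, let $\bu$ be given by Table~\ref{tab:orbit}, and let $B\subset X$ be the closed ball of radius $1.3\times10^{-3}$ about $\bu$.
\begin{enumerate}
\item[(a)] The equation $\cG(u,\omega_0)=0$ has exactly one solution $\tu=(\tilde w,\tilde z)$ in $B$. It is a nondegenerate critical point of index one of the action on $X$. It satisfies $\max_t|\tu(t)-\bu(t)|\le1.3\times10^{-3}$, and
\begin{equation}\label{eq:apost}
\|u-\tu\|\le9\,\|\nabla\cA(u)\|\qquad\text{for every }u\in B .
\end{equation}
\item[(b)] In the inertial frame the five bodies are at
\[
Q_j(t)=Q(t+3j\zeta),\qquad Q(t)=\big(e^{it/3}\tilde w(t),\tilde z(t)\big).
\]
This is a $6\pi$-periodic choreography. Its path is a trefoil knot, invariant under rotation by $2\pi/3$.
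\item[(c)] The function $\tu$ is analytic in the strip $|\operatorname{Im}t|<0.03$. In particular, its Fourier coefficients are summable with the weight $1.03^{|\ell|}$.
\item[(d)] A smooth branch of solutions $u_\omega$ of \eqref{eq:G} passes through $\tu$ at $\omega=\omega_0$. Suppose that $p,q$ are coprime positive integers, that $5$ divides $3q-p$, and that $\omega=\sqrt{s_1}\,p/q$ is close enough to $\omega_0$. Then $u_\omega$ is a choreography along a $(p,p-q)$-torus knot. In particular, the $(3q+5,2q+5)$-torus knot occurs for every large $q$ prime to $5$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemmas~\ref{lem:residual} and~\ref{lem:ball}, Theorem~\ref{thm:saddle} applies, because $1.4\times10^{-4}<r_0/9$. It gives $\|\tu-\bu\|\le1.26\times10^{-3}$, and the uniform bound follows from \eqref{eq:sup}.

\smallskip
(b) We use Proposition~\ref{prop:knot} with $(p,q)=(3,1)$ and $\tau=3\zeta$, so it suffices to verify (K). By Table~\ref{tab:orbit} and \eqref{eq:sup},
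\begin{equation}\label{eq:l1}
\sum|\bw_\ell|\le0.87,\quad\sum|3\ell+1||\bw_\ell|\le1.73,\quad\sum3\ell|\bz_\ell|\le1.09,\quad\sum|\tilde w_\ell-\bw_\ell|\le0.0013 .
\end{equation}
Since $\bw_{-1}>0.578$, we get $|\tilde w-\bw_{-1}e^{-it}|<0.3<\bw_{-1}$. So $\tilde w$ has no zero and has winding number $-1$.

For the embedding we need to control the derivative of $\tu-\bu$. Put $\Delta_j=D_j\tu/|D_j\tu|^3-\phi_jD_j\bu$. The derivative of $d\mapsto d/|d|^3$ has norm $2|d|^{-3}$, and $r_j\le1.79\|\bu\|<3$. Hence
\[
|\Delta_j|\le\Big(\frac{2\cdot1.79\cdot1.26\times10^{-3}}{0.9943^3}+3\cdot1.3\times10^{-5}\Big)\rho_j\le0.0047\,\rho_j .
\]
Let $\Delta_{j,\ell}$ be the horizontal Fourier coefficients of $\Delta_j$. Subtracting \eqref{eq:defects} from the equation $\nabla\cA(\tu)=0$ gives
\[
s_1(3\ell+1)^2(\tilde w_\ell-\bw_\ell)=\sum_j\sigma_j(3\ell+1)\Delta_{j,\ell}-\eps_\ell ,
\]
and likewise for the vertical part. Both $\sum|\eps_\ell|/|3\ell+1|$ and $\sum|\eps'_\ell|/(3\ell)$ are below $0.0003$. Cauchy--Schwarz and Parseval, with \eqref{eq:sums} and \eqref{eq:rho}, yield
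\begin{equation}\label{eq:C1}
\begin{aligned}
\sum|3\ell+1||\tilde w_\ell-\bw_\ell|&\le s_1^{-1}\big(0.0047\,(2.095\cdot5.87+1.623\cdot0.83)+0.0003\big)\le0.047,\\
\sum3\ell\,|\tilde z_\ell-\bz_\ell|&\le s_1^{-1}\big(0.0047\,(0.838\cdot5.87+1.027\cdot0.83)+0.0003\big)\le0.02 .
\end{aligned}
\end{equation}

Consider the plane curves $\bar\Gamma=(|\bw|^2,\frac54\bz)$ and $\tilde\Gamma=(|\tilde w|^2,\frac54\tilde z)$. We have $|\bw|^2=\sum_{\ell\ge0}C_\ell\cos\ell t$, with $C_\ell=2\sum_n\bw_n\bw_{n+\ell}$ for $\ell\ge1$. To five decimals,
\[
C_1,\dots,C_7=0.25790,\ -0.04603,\ 0.00683,\ 0.00066,\ -0.00136,\ 0.00056,\ -0.00014,
\]
and $\sum_{\ell\ge8}\ell|C_\ell|<0.0003$. Therefore
\[
\min\big(|C_1|,\tfrac54|\bz_1|\big)\ge0.253,\qquad\sum_{\ell\ge2}\ell\max\big(|C_\ell|,\tfrac54|\bz_\ell|\big)\le0.208 .
\]
Fix $t,t'$ and let $\chi=|e^{it}-e^{it'}|$. Since $|e^{i\ell t}-e^{i\ell t'}|\le|\ell|\chi$, the first harmonic dominates the others:
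\[
|\bar\Gamma(t)-\bar\Gamma(t')|\ge0.045\,\chi .
\]
Now expand $|\tilde w|^2-|\bw|^2=\sum_{\ell,n}(\tilde w_\ell\tilde w_n-\bw_\ell\bw_n)e^{i(\ell-n)t}$, and use $3|\ell-n|\le|3\ell+1|+|3n+1|$. By \eqref{eq:l1} and \eqref{eq:C1}, the increment of $\tilde\Gamma-\bar\Gamma$ between $t$ and $t'$ is at most
\[
\Big(\tfrac23\,(0.872\cdot0.047+1.73\cdot0.0013)+\tfrac5{12}\cdot0.02\Big)\chi\le0.038\,\chi .
\]
So $|\tilde\Gamma(t)-\tilde\Gamma(t')|\ge0.007\,\chi$. Thus $\tilde\Gamma$ is an injective immersion of the circle, and (K) holds.

\smallskip
(c) In the variable $s=t/3$ the bodies satisfy
\[
s_1\frac{d^2Q_j}{ds^2}=-\sum_{k\ne j}\frac{Q_j-Q_k}{|Q_j-Q_k|^3}.
\]
At any real time $s_0$ their distances exceed $0.4$, and their speeds are at most $2.1$ by \eqref{eq:l1} and \eqref{eq:C1}. Move each body by at most $0.025$ in $\C^3$. Each difference vector $d$ then changes by at most $|d|/8$, and the sum of the squares of its components keeps real part at least $\frac{47}{64}|d|^2$. On this set the accelerations are holomorphic and bounded by $33$. Since $2.1\cdot0.01+\frac{33}2\cdot0.01^2<0.025$, Picard iteration converges in the disc $|s-s_0|<0.01$. This gives the strip. The decay of the coefficients follows because $\log1.03<0.03$.

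\smallskip
(d) The map $(u,\omega)\mapsto\nabla\cA_\omega(u)$ is smooth and $H(\tu)$ is invertible, so the implicit function theorem gives the branch in $X$. Equation \eqref{eq:G} expresses $u_\omega''$ through $u_\omega$ and $u_\omega'$. Hence the branch is continuous in $H^2$, and so in $C^1$. Condition (K) is open in the $C^1$ topology, so it holds for $\omega$ near $\omega_0$, and Proposition~\ref{prop:knot} applies. Finally, if $q$ is prime to $5$ and $p=3q+5$, then $p$ and $q$ are coprime, $3q-p=-5$, and $p/q\to3$ as $q\to\infty$.
\end{proof}

\appendix
\section*{Appendix}

The columns $\bw_\ell$, $\bz_\ell$, $\phi_{1,\ell}$ and $\phi_{2,\ell}$ are exact definitions. The polynomials $\phi_j$ were found by sampling $\rho_j$ at intervals of $10^\circ$, but the proof does not depend on this. Every other entry is a finite sum defined in Section~\ref{sec:residual}. These sums were evaluated with guard digits and are given to within one unit of the last place.

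\begin{table}[ht]
\centering\small
\begin{tabular}{|r||r|r|r|r||r|r|r|r|}
\hline
$\ell$&$\bw_\ell$&$f_{1,\ell}$&$f_{2,\ell}$&$\eps_\ell$&$\bz_\ell$&$g_{1,\ell}$&$g_{2,\ell}$&$\eps'_\ell$\\
\hline
$-13$&$0$&$-110$&$1$&$131$&&&&\\
$-12$&$0$&$-312$&$1$&$0$&&&&\\
$-11$&$0$&$-862$&$-13$&$-989$&&&&\\
$-10$&$-4$&$-2324$&$55$&$-275$&&&&\\
$-9$&$13$&$-6141$&$-54$&$351$&&&&\\
$-8$&$-24$&$-15771$&$-414$&$277$&&&&\\
$-7$&$0$&$-39040$&$1945$&$0$&&&&\\
$-6$&$264$&$-92127$&$-1777$&$91$&&&&\\
$-5$&$-1487$&$-203521$&$-12009$&$88$&&&&\\
$-4$&$4386$&$-409580$&$41393$&$47$&&&&\\
$-3$&$-9517$&$-721586$&$-5205$&$37$&&&&\\
$-2$&$0$&$-1081722$&$-252309$&$0$&&&&\\
$-1$&$578529$&$-1468588$&$766870$&$6$&&&&\\
$0$&$236561$&$195475$&$-39309$&$-6$&&$1550470$&$167633$&\\
$1$&$-32479$&$415040$&$-63117$&$-2$&$-202770$&$1665941$&$-290926$&$4$\\
$2$&$5371$&$352156$&$27217$&$20$&$51685$&$1279327$&$108507$&$-5$\\
$3$&$0$&$218920$&$4244$&$0$&$-13858$&$803011$&$14974$&$36$\\
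$4$&$-619$&$113321$&$-5621$&$-75$&$2813$&$432293$&$-25919$&$42$\\
$5$&$287$&$52550$&$1107$&$-132$&$0$&$207306$&$6321$&$0$\\
$6$&$-88$&$22655$&$332$&$-243$&$-235$&$91593$&$1548$&$-69$\\
$7$&$17$&$9285$&$-215$&$0$&$117$&$38141$&$-1260$&$-51$\\
$8$&$0$&$3658$&$33$&$0$&$-37$&$15213$&$224$&$-135$\\
$9$&$-2$&$1395$&$11$&$-540$&$7$&$5869$&$53$&$224$\\
$10$&$0$&$519$&$-6$&$-981$&$0$&$2203$&$-38$&$0$\\
$11$&$0$&$188$&$2$&$359$&$0$&$807$&$9$&$932$\\
$12$&$0$&$66$&$0$&$-78$&$0$&$288$&$0$&$-547$\\
$13$&$0$&$22$&$0$&$0$&$0$&$100$&$-1$&$188$\\
\hline
\end{tabular}
\caption{The approximate orbit, the forces and the defects, in units of $10^{-6}$. For $|\ell|\ge14$ we have $\bw_\ell=\bz_\ell=0$, the forces are below $40$ units in modulus, and the defects are below $80$ units. All entries vanish for $|\ell|>26$.}
\label{tab:orbit}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{|r||r|r|r||r|r|r|}
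\hline
$\ell$&$10^7\phi_{1,\ell}$&$10^9R_{1,\ell}$&$10^7E_{1,\ell}/i$&$10^7\phi_{2,\ell}$&$10^9R_{2,\ell}$&$10^7E_{2,\ell}/i$\\
\hline
$0$&$39615369$&$702663286$&$0$&$7546190$&$1366570359$&$0$\\
$1$&$25643228$&$-264659244$&$-1$&$-2199034$&$304898941$&$2$\\
$2$&$14641175$&$-14017059$&$1$&$-298164$&$92959261$&$2$\\
$3$&$7200717$&$8512835$&$-2$&$469310$&$-22610632$&$0$\\
$4$&$3143884$&$3415599$&$2$&$-92803$&$-5213450$&$4$\\
$5$&$1266839$&$-151268$&$0$&$-37853$&$105563$&$-3$\\
$6$&$482565$&$-295091$&$2$&$22758$&$402620$&$3$\\
$7$&$176743$&$-45430$&$-5$&$-2714$&$204579$&$1$\\
$8$&$62827$&$20356$&$2$&$-1386$&$-63181$&$6$\\
$9$&$21848$&$7846$&$7$&$666$&$-14399$&$-2$\\
$10$&$7500$&$-2288$&$-7$&$-84$&$-2638$&$8$\\
$11$&$2495$&$264$&$-4$&$-20$&$-286$&$9$\\
$12$&$801$&$41$&$12$&$19$&$-141$&$7$\\
$13$&$244$&$-15$&$-12$&$-8$&$42$&$6$\\
$14$&$70$&$-8$&$11$&$1$&$7$&$-9$\\
$15$&$18$&$-1$&$-2$&$1$&$-1$&$1$\\
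$16$&$4$&$0$&$5$&$-1$&$0$&$-19$\\
$17$&$0$&$0$&$-15$&$0$&$0$&$-8$\\
$18$&$0$&$0$&$6$&$0$&$0$&$-5$\\
$19$&$0$&$0$&$2$&$0$&$0$&$1$\\
\hline
\end{tabular}
\caption{Coefficients of $e^{i\ell t}$ in $\phi_j$, $R_j=|D_j\bu|^2$ and $E_j=2R_j\phi_j'+3R_j'\phi_j$. Those of $\phi_j$ and $R_j$ are even in $\ell$ and vanish for $\ell\ge20$. Those of $E_j$ are odd in $\ell$; they are below $10^{-7}$ in modulus for $20\le\ell\le35$ and vanish for $\ell>35$.}
\label{tab:weights}
\end{table}

\clearpage
\begin{thebibliography}{99}

\bibitem{AC} A. Albouy and A. Chenciner, Le probl\`eme des $n$ corps et les distances mutuelles, \emph{Invent. Math.} 131 (1998), 151--184.

\bibitem{ABT} G. Arioli, V. Barutello and S. Terracini, A new branch of mountain pass solutions for the choreographical 3-body problem, \emph{Comm. Math. Phys.} 268 (2006), 439--463.

\bibitem{BT} V. Barutello and S. Terracini, Action minimizing orbits in the $n$-body problem with simple choreography constraint, \emph{Nonlinearity} 17 (2004), 2015--2039.

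\bibitem{CDG} R. Calleja, E. Doedel and C. Garc\'ia-Azpeitia, Symmetries and choreographies in families bifurcating from the polygonal relative equilibrium of the $n$-body problem, arXiv:1702.03990.

\bibitem{CGHLM} R. Calleja, C. Garc\'ia-Azpeitia, O. H\'enot, J.-P. Lessard and J. D. Mireles James, From the Lagrange triangle to the figure eight choreography: proof of Marchal's conjecture, arXiv:2406.17564.

\bibitem{CGLM} R. Calleja, C. Garc\'ia-Azpeitia, J.-P. Lessard and J. D. Mireles James, Torus knot choreographies in the $n$-body problem, \emph{Nonlinearity} 34 (2021); arXiv:1901.03738.

\bibitem{CF} A. Chenciner and J. F\'ejoz, Unchained polygons and the $N$-body problem, \emph{Regul. Chaotic Dyn.} 14 (2009), 64--115.

\bibitem{CM} A. Chenciner and R. Montgomery, A remarkable periodic solution of the three-body problem in the case of equal masses, \emph{Ann. of Math.} 152 (2000), 881--901.

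\bibitem{GI} C. Garc\'ia-Azpeitia and J. Ize, Global bifurcation of planar and spatial periodic solutions from the polygonal relative equilibria for the $n$-body problem, \emph{J. Differential Equations} 254 (2013), 2033--2075.

\bibitem{Ha} J. Hadamard, Sur les transformations ponctuelles, \emph{Bull. Soc. Math. France} 34 (1906), 71--84.

\bibitem{KZ} T. Kapela and P. Zgliczy\'nski, The existence of simple choreographies for the $N$-body problem: a computer-assisted proof, \emph{Nonlinearity} 16 (2003), 1899--1918.

\bibitem{Me} Z. Meng, Collision-free mountain passes in the spatial $N$-body problem, arXiv:2612.48851.

\bibitem{Moe} R. Moeckel, On central configurations, \emph{Math. Z.} 205 (1990), 499--517.

\bibitem{Mo} C. Moore, Braids in classical dynamics, \emph{Phys. Rev. Lett.} 70 (1993), 3675--3679.

\bibitem{Sa} S. Sakaguchi, Existence of spatial relative choreographies via the mountain pass theorem, arXiv:2612.12313.

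\end{thebibliography}

\end{document}
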